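# A short proof of optimal hardness for satisfiable equations over non-abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhangale and Khot proved that, given a satisfiable system of three-variable equations over a finite non-abelian group $G$, it is NP-hard to satisfy a $1/|[G,G]|+\varepsilon$ fraction of the equations. Their proof uses layered Label Cover and non-abelian Fourier analysis. We give a short proof that uses neither. The reduction starts from ordinary Label Cover, and its analysis needs only Cauchy–Schwarz and the spectral theorem for real symmetric matrices.

## 1. Introduction

Fix a finite group $G$ and let $N=[G,G]$ be its commutator subgroup. An instance of Max-$k$-LIN over $G$ is a list of equations $g_1x_1g_2x_2\cdots g_kx_k=g_0$, where the $g_i\in G$ are constants and the $x_i$ are variables. Its *value* is the largest fraction of the equations that one assignment satisfies.

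**Theorem 1** (Bhangale–Khot [BK]). *Let $G$ be a finite non-abelian group, $k\ge3$ and $\varepsilon>0$. There is a polynomial-time reduction from 3SAT to Max-$k$-LIN over $G$ that maps satisfiable formulas to satisfiable instances, and unsatisfiable formulas to instances of value less than $1/|N|+\varepsilon$. Hence, given a satisfiable instance, it is NP-hard to satisfy a $1/|N|+\varepsilon$ fraction of its equations.*

The constant is optimal: a folklore algorithm solves the system over the abelian group $G/N$ and lifts the solution at random.

### Previous work

For almost satisfiable instances, it is NP-hard to beat the random-assignment value $1/|G|$. This is due to Håstad [H] for abelian groups and to Engebretsen, Holmerin and Russell [EHR] in general. Goldmann and Russell [GR] showed that deciding satisfiability is NP-complete for every non-abelian $G$.

The simplest proof of Theorem 1 that we know is the corrected 2026 version of [BK], which repairs an error in the conference version. It has to deal with large irreducible representations of a power of $G$ that split into small ones under a Label Cover projection. It therefore starts from layered Label Cover [DGKR] with additional structural properties. It block-diagonalizes representations compatibly along a chain of subgroups, and then finds two layers whose heavy blocks overlap.

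Later extensions build on that analysis. Bhangale and Stanković [BS] adapt its original version to universal factor graphs. Bhangale and Zhang [BZ] use the corrected, layered analysis as a black box.

### What is new

We prove Theorem 1 in full in Sections 2–4. The only result we quote is the standard hardness of bipartite Label Cover. There are two changes.

1. **A different reduction.** The two outer queries go to long codes for the joint labeling of a vertex *and all its neighbours*. Cauchy–Schwarz then compares two neighbours directly, and the outer tables are never decoded. This removes the layers and the problem of splitting representations.
2. **An elementary analysis.** One lemma replaces the Fourier analysis. It says that a convolution on $G^R$ is almost invariant under commutators outside a bounded set of coordinates. We use no irreducible representations, characters or Fourier coefficients.

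Section 5, which is not needed for Theorem 1, shows that the same proof removes a hypothesis from the main theorem of [BZ].

Several ingredients are borrowed. Long codes and folding come from [BGS, H]. From [BK] we take the noiseless test, the use of non-commutative coordinates as labels, and the idea of comparing two tables through a third. Folding only one table appears in [BS]. The trace bound on an invariant eigenspace is as in Gowers [Go]. Decoding from the agreement of two neighbours is as in Feige [F].

**Notation.** All random choices are uniform. For real functions on a finite group, $\langle f,f'\rangle=\mathbb E_a f(a)f'(a)$ and $\|f\|^2=\langle f,f\rangle$. We write $f(\cdot\,s)$ for the function $a\mapsto f(as)$. Powers of $G$ are groups under pointwise multiplication, and an element of $G$ also denotes the corresponding constant tuple.

## 2. The reduction

A *Label Cover* instance is a bipartite graph $(U,V,E)$ in which every $u\in U$ has exactly $d$ neighbours, together with a map $\pi_{uv}:[R]\to[L]$ for each edge $uv$. A labeling $\sigma$ gives each $u\in U$ a label in $[L]$ and each $v\in V$ a label in $[R]$. It satisfies the edge $uv$ if $\pi_{uv}(\sigma(v))=\sigma(u)$. The value of the instance is the largest fraction of edges that one labeling satisfies.

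**Theorem 2** ([AS, ALMSS, R]). *For every $\delta>0$ there are constants $d,L,R$ and a polynomial-time reduction from 3SAT to Label Cover with these parameters that maps satisfiable formulas to instances of value $1$, and unsatisfiable formulas to instances of value at most $\delta$.*

This is the usual $r$-fold parallel repetition of the clause–variable game for 3SAT-5 [F, Section 2], with $d=5^r$, $L=2^r$ and $R=7^r$. We apply it with
$$\delta=\eta^9,\qquad\text{where}\qquad \eta=\frac{\varepsilon^2}{6|G|^4}.$$

**Groups.** For $u\in U$, let $\Omega_u$ be the set of labelings $\omega$ of $u$ and its $d$ neighbours that satisfy all $d$ edges at $u$. Then $|\Omega_u|\le R^d$, a constant. Put $\Gamma_u=G^{\Omega_u}$, which is the trivial group if $\Omega_u$ is empty. Define homomorphisms $\phi_u:G^L\to\Gamma_u$ and, for each neighbour $v$ of $u$, $\phi_{uv}:G^R\to\Gamma_u$ by
$$\phi_u(c)_\omega=c_{\omega(u)},\qquad \phi_{uv}(b)_\omega=b_{\omega(v)}.$$
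These maps send the constant tuple $g$ to the constant tuple $g$. Since every $\omega\in\Omega_u$ satisfies $uv$,
$$\phi_{uv}(c\circ\pi_{uv})=\phi_u(c)\qquad(c\in G^L).\tag{1}$$
The point of the construction is that the right side of (1) does not depend on $v$.

**Variables.** An assignment consists of tables $X_u,Z_u:\Gamma_u\to G$ for $u\in U$, and $Y_v:G^R\to G$ for $v\in V$. Each entry of $X_u$ and $Z_u$ is a variable. The table $Y_v$ is *folded*: its entries with $b_1=1$ are variables, and in general $Y_v(b)$ stands for $b_1Y_v(b_1^{-1}b)$. Thus
$$Y_v(gb)=g\,Y_v(b)\qquad(g\in G).\tag{2}$$

**Equations.** Choose $u\in U$, a neighbour $v$ of $u$, $a\in\Gamma_u$ and $b\in G^R$ at random, and output
$$X_u(a)\;Y_v(b)\;Z_u\big(a\,\phi_{uv}(b)\big)=1.\tag{3}$$
Listing each equation $|G|^{R^d-|\Omega_u|}$ times realizes this distribution as an unweighted instance with $O(|E|)$ equations.

This is an instance of Max-3-LIN. For $k>3$, replace each variable $Z_u(a)$ everywhere by a product of $k-2$ new variables of its own. This does not change the value, so we only need to treat $k=3$.

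**Completeness.** Suppose $\sigma$ satisfies all edges, and let $\omega_u\in\Omega_u$ be its restriction to $u$ and its neighbours. The tables
$$X_u(a)=a_{\omega_u},\qquad Y_v(b)=b_{\sigma(v)},\qquad Z_u(a)=a_{\omega_u}^{-1}$$
satisfy (2) and every equation (3).

## 3. Convolutions are almost invariant under commutators

**Lemma 3.** *For every $h:G^R\to[-1,1]$ and $\eta>0$ there is a set $J\subseteq[R]$ with $|J|\le\eta^{-4}$ and the following property. For every finite group $\Gamma$, homomorphism $\phi:G^R\to\Gamma$ and function $F:\Gamma\to[-1,1]$, the function*
$$q(a)=\mathbb E_b\,h(b)F(a\,\phi(b))$$
*satisfies $\|q(\cdot\,\phi(s))-q\|\le2\eta$ for all $s\in N^R$ that equal $1$ on $J$.*

**Proof.** *A subspace of bounded dimension.* Define an operator $T$ on real functions on $G^R$ by
$$Tf(c)=\mathbb E_b\,h(b)f(cb).$$
Its matrix entries are $h(c^{-1}c')/|G|^R$, so $\operatorname{tr}(TT^*)=\|h\|^2\le1$. Let $W$ be the span of the eigenvectors of $TT^*$ with eigenvalue greater than $\eta^2$. Then $\dim W\le\eta^{-2}$, and $\|T^*e\|\le\eta\|e\|$ for all $e\perp W$.

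For any $f$, write $Tf=w+e$ with $w\in W$ and $e\perp W$. Since $\|e\|^2=\langle Tf,e\rangle=\langle f,T^*e\rangle$, we get
$$\|e\|\le\eta\|f\|.\tag{4}$$

*The set $J$.* The left translations $\lambda_yf(c)=f(y^{-1}c)$, for $y\in G^R$, commute with $T$. They also commute with $T^*$, because $\lambda_y^*=\lambda_{y^{-1}}$. So they preserve $W$, and $G^R$ acts on $W$.

Let $J$ be the set of coordinates $j$ such that two elements of the $j$-th factor of $G^R$ act on $W$ by non-commuting operators $A_j,B_j$. Different factors commute, so $B_j$ commutes with every $A_i$ for $i\ne j$, but not with $A_j$. Hence no $A_j$ is a linear combination of the others. The $A_j$ are therefore linearly independent operators on $W$, and
$$|J|\le(\dim W)^2\le\eta^{-4}.$$
For $j\notin J$, the commutator subgroup of the $j$-th factor acts trivially on $W$. So the normal subgroup $K=\{s\in N^R: s=1\text{ on }J\}$ of $G^R$ acts trivially on $W$.

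*Almost invariance.* Let $s\in K$. For $w\in W$ we have $w(cs)=w((csc^{-1})c)=w(c)$. Together with (4), this gives
$$\|(Tf)(\cdot\,s)-Tf\|\le2\eta\|f\|\qquad\text{for all }f.$$
Fix $a\in\Gamma$ and take $f(c)=F(a\phi(c))$. Then $\|f\|\le1$ and $Tf(c)=q(a\phi(c))$, so
$$\mathbb E_c\,\big(q(a\phi(c)\phi(s))-q(a\phi(c))\big)^2\le4\eta^2.$$
Now average over $a$. Since $a\phi(c)$ is then uniform in $\Gamma$, the lemma follows. ∎

## 4. Soundness

Suppose the Label Cover instance has value at most $\delta=\eta^9$, and fix any assignment.

**Step 1: Cauchy–Schwarz.** For $x,z\in G$ define
$$h_v(b)=\mathbf 1[xY_v(b)z=1]-\frac1{|N|}\mathbf 1[xY_v(b)z\in N],$$
$$q_{uv}(a)=\mathbb E_b\,h_v(b)\,\mathbf 1\big[Z_u(a\phi_{uv}(b))=z\big],$$
$$\Delta_{x,z}=\mathbb E_{u,v,a}\,\mathbf 1[X_u(a)=x]\,q_{uv}(a).$$
We suppress the dependence of $h_v$ and $q_{uv}$ on $x,z$. Both functions take values in $[-1,1]$.

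Let $P$ be the left side of a random equation (3). Splitting according to the values $x,z$ of its outer factors gives
$$\Pr[P=1]-\frac1{|N|}\Pr[P\in N]=\sum_{x,z\in G}\Delta_{x,z}.\tag{5}$$
Fix $x,z$. We will show that $\Delta_{x,z}^2\le5\eta$. By Cauchy–Schwarz,
$$\Delta_{x,z}^2\le\mathbb E_{u,a}\big(\mathbb E_{v}\,q_{uv}(a)\big)^2=\mathbb E_{u,v,v'}\langle q_{uv},q_{uv'}\rangle,\tag{6}$$
where $v,v'$ are independent random neighbours of $u$.

**Step 2: disjoint lists give a small inner product.** Let $J_v$ be the set that Lemma 3 assigns to $h_v$. It does not depend on $u$. Put $I_{uv}=\pi_{uv}(J_v)\subseteq[L]$. The function $q_{uv}$ has two properties.

**(a)** *If $c\in N^L$ equals $1$ on $I_{uv}$, then $\|q_{uv}(\cdot\,\phi_u(c))-q_{uv}\|\le2\eta$.*

Indeed, $c\circ\pi_{uv}\in N^R$ equals $1$ on $J_v$, so this follows from Lemma 3 and (1).

**(b)** *$\mathbb E_{n\in N}\,q_{uv}(an)=0$ for every $a\in\Gamma_u$.*

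By (2) and the normality of $N$, as $n$ runs over $N$, the element $xY_v(nb)z$ runs over one coset of $N$. If that coset is $N$, both terms in $h_v(nb)$ have average $1/|N|$. Otherwise both vanish. Thus $\mathbb E_{n\in N}\,h_v(nb)=0$ for every $b$. Substituting $n^{-1}b$ for $b$ in the definition of $q_{uv}(an)$ gives
$$q_{uv}(an)=\mathbb E_b\,h_v(n^{-1}b)\,\mathbf 1\big[Z_u(a\phi_{uv}(b))=z\big],$$
and (b) follows.

Now suppose that $I_{uv}\cap I_{uv'}=\emptyset$. Given $n\in N$, let $c\in N^L$ equal $n^{-1}$ on $I_{uv}$ and $1$ elsewhere. Then $cn$ equals $1$ on $I_{uv}$, and $c$ equals $1$ on $I_{uv'}$. Apply (a) to $q_{uv}$ with $cn$, and to $q_{uv'}$ with $c$. Both functions have norm at most $1$, so
$$\begin{aligned}
\langle q_{uv},q_{uv'}\rangle
&\le4\eta+\mathbb E_a\,q_{uv}(a\phi_u(c)n)\,q_{uv'}(a\phi_u(c))\\
&=4\eta+\mathbb E_a\,q_{uv}(an)\,q_{uv'}(a).
\end{aligned}$$
Averaging over $n\in N$ and using (b), we obtain
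$$\langle q_{uv},q_{uv'}\rangle\le4\eta\qquad\text{whenever } I_{uv}\cap I_{uv'}=\emptyset.\tag{7}$$

**Step 3: the lists are usually disjoint.** Let $p=\Pr_{u,v,v'}[I_{uv}\cap I_{uv'}\ne\emptyset]$. Label each $v\in V$ by a random element of $J_v$. Independently, let each $u\in U$ choose a random neighbour $v'$ and take a random element of $I_{uv'}$ as its label. When a list is empty, use any label.

All lists have size at most $\eta^{-4}$. So if $I_{uv}$ meets $I_{uv'}$ for the neighbour $v'$ chosen by $u$, the edge $uv$ is satisfied with probability at least $\eta^8$. The expected fraction of satisfied edges is therefore at least $\eta^8p$. It is also at most $\delta=\eta^9$, so $p\le\eta$.

**Conclusion.** Every inner product in (6) is at most $1$, so (7) gives $\Delta_{x,z}^2\le4\eta+p\le5\eta$. By (5),
$$\Pr[P=1]\le\frac1{|N|}+|G|^2\sqrt{5\eta}<\frac1{|N|}+\varepsilon.$$
This proves Theorem 1. ∎

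## 5. A by-product: generalized equations

Let $G$ be any finite group and $S$ a nonempty subset of $G$. Consider constraints of the form $g_1x_1\cdots g_kx_k\in S$. Let $H$ be the subgroup generated by $N$ and $S^{-1}S$. It is normal, and $SH$ is a single coset of it.

Bhangale and Zhang [BZ] show how to satisfy an $|S|/|H|$ fraction of the constraints of a satisfiable instance. They prove that this is optimal when $S^{-1}S$ alone generates $H$. That hypothesis is unnecessary.

**Theorem 4.** *For all such $G$ and $S$, all $k\ge3$ and all $\varepsilon>0$, the conclusion of Theorem 1 holds for these constraints, with $|S|/|H|$ in place of $1/|N|$.*

**Proof.** We may assume $\varepsilon<1$ and, as before, $k=3$. In the reduction, also choose a random $t\in S^R$, and replace (3) by
$$Z_u(a\phi_{uv}(b))\;X_u(a)\;Y_v(bt)\in S.$$
The tables from the completeness proof give the product $t_{\sigma(v)}\in S$. For soundness, put
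$$h_v^0(b)=\mathbf 1[zxY_v(b)\in S]-\frac{|S|}{|H|}\mathbf 1[zxY_v(b)\in SH],\qquad h_v(b)=\mathbb E_t\,h_v^0(bt).$$
Then (5) holds with left side $\Pr[P\in S]-\frac{|S|}{|H|}\Pr[P\in SH]$, and folding gives $\mathbb E_{n\in H}\,h_v(nb)=0$. It suffices to prove Lemma 3 for $h=h_v$, with $H$ in place of $N$ and some bound $|J|\le m=m(G,S,\eta)$. Section 4 then applies with $H$ in place of $N$ and $\delta=\eta/m^2$.

Take $T,W,J$ from the proof of Lemma 3. The factors outside $J$ act on $W$ by commuting orthogonal maps. Diagonalize these maps simultaneously. This gives an orthonormal basis of the complexification of $W$, consisting of at most $\eta^{-2}$ functions of the form
$$w(c)=w_0(c|_J)\prod_{j\notin J}\chi_j(c_j),$$
where the $\chi_j:G\to\mathbb C^\times$ are homomorphisms depending on $w$. We have $T^*w(c)=\mathbb E_{b,t}\,h_v^0(b)\,w(ctb^{-1})$. Averaging first over the coordinates of $t$ outside $J$ gives
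$$\eta\le\|T^*w\|\le\prod_{j\notin J}\big|\mathbb E_{s\in S}\,\chi_j(s)\big|.$$

If $\chi_j$ is nontrivial on $H$, then it is nonconstant on $S$, so its factor in this product is at most a constant $\theta=\theta(G,S)\in(0,1)$. Each basis function therefore has at most $\log\eta/\log\theta$ such coordinates $j$. Add all of them to $J$. Now
$$|J|\le\eta^{-4}+\eta^{-2}\log\eta/\log\theta,$$
and the normal subgroup $\{s\in H^R:s=1\text{ on }J\}$ acts trivially on $W$. The last part of the proof of Lemma 3 applies unchanged. ∎

## References

- **[ALMSS]** S. Arora, C. Lund, R. Motwani, M. Sudan, M. Szegedy. Proof verification and the hardness of approximation problems. *J. ACM* 45(3), 1998.
- **[AS]** S. Arora, S. Safra. Probabilistic checking of proofs: a new characterization of NP. *J. ACM* 45(1), 1998.
- **[BGS]** M. Bellare, O. Goldreich, M. Sudan. Free bits, PCPs, and nonapproximability: towards tight results. *SIAM J. Comput.* 27(3), 1998.
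- **[BK]** A. Bhangale, S. Khot. Optimal inapproximability of satisfiable $k$-LIN over non-abelian groups. STOC 2021; arXiv:2009.02815. Corrected version: ECCC TR20-130, Revision 1, October 2026.
- **[BS]** A. Bhangale, A. Stanković. Max-3-Lin over non-abelian groups with universal factor graphs. ITCS 2022; arXiv:2111.09256.
- **[BZ]** A. Bhangale, Y. Zhang. Optimal inapproximability of generalized linear equations over a finite group. ICALP 2026; arXiv:2605.10010.
- **[DGKR]** I. Dinur, V. Guruswami, S. Khot, O. Regev. A new multilayered PCP and the hardness of hypergraph vertex cover. *SIAM J. Comput.* 34(5), 2005.
- **[EHR]** L. Engebretsen, J. Holmerin, A. Russell. Inapproximability results for equations over finite groups. *Theoret. Comput. Sci.* 312(1), 2004.
- **[F]** U. Feige. A threshold of $\ln n$ for approximating set cover. *J. ACM* 45(4), 1998.
- **[Go]** W. T. Gowers. Quasirandom groups. *Combin. Probab. Comput.* 17(3), 2008.
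- **[GR]** M. Goldmann, A. Russell. The complexity of solving equations over finite groups. *Inform. and Comput.* 178(1), 2002.
- **[H]** J. Håstad. Some optimal inapproximability results. *J. ACM* 48(4), 2001.
- **[R]** R. Raz. A parallel repetition theorem. *SIAM J. Comput.* 27(3), 1998.
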